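\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corB}{Corollary}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\cC{\mathcal{C}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\lb{\llbracket}
\def\rb{\rrbracket}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\frob}{Frob}

\begin{document}

\title[The exact rank of the Eisenstein Hecke algebra]{Massey products and the exact rank of the Eisenstein Hecke algebra of weight $k$}
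\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>3$ and $\ell\neq p$ be primes and let $k>2$ be even. We determine the $\ZZ_p$-rank of the Eisenstein completion of the cuspidal Hecke algebra of weight $k$ and level $\Gamma_0(\ell)$ in terms of Massey products in Galois cohomology. The formula holds for every value of the rank, with no condition on class groups and no congruence condition on $k$ or $\ell$. Under the hypotheses of Deo's criterion for rank one, the rank is the intersection multiplicity of two formal plane curves, and that criterion says when they are transverse. We also treat squarefree levels when $p-1\nmid k$.
\end{abstract}

\maketitle

\section{Introduction}

Fix primes $p>3$ and $\ell\ne p$, an even integer $k$ and a sign $\epsilon=\pm1$. The operators $T_q$, for primes $q\neq\ell$, and the Atkin--Lehner involution $w_\ell$ generate a $\ZZ_p$-algebra acting on the cusp forms of weight $k$ and level $\Gamma_0(\ell)$. Let $\TT^0_\fm$ be its completion at
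\[
\fm=(p,\ w_\ell+\epsilon,\ T_q-1-q^{k-1}\text{ for }q\ne\ell),
\]
understood to be zero if $\fm$ is the unit ideal. The integer
\[
r=\rank_{\ZZ_p}(\TT^0_\fm)
\]
counts the cuspidal eigenforms of the given sign that are congruent to the Eisenstein series. Mazur \cite{Maz} raised the problem of describing $r$ when $k=2$. This article treats the problem for $k>2$.

\subsection{History}
Suppose $\ell\equiv1\pmod p$ and $\epsilon=1$. For $k=2$, Merel \cite{Mer} found an elementary criterion for $r=1$ and Lecouturier \cite{L} found one for $r=2$. Both were recently reproved by Lang, M\"uller and Palvannan \cite{LMP}. Calegari and Emerton \cite{CE} introduced deformation theory into the subject. Wake and Wang-Erickson \cite{WWE1} then determined $r$, whatever its value, by Massey products. Their description uses one variable, because the Eisenstein ideal is principal in weight $2$.

For $k>2$ the Eisenstein ideal need not be principal. When $\zeta(1-k)$ is a $p$-adic unit, Wake \cite{W} showed that $r=1$ exactly when this ideal is principal and the derivative of a Mazur--Tate zeta function is non-zero. Deo \cite{D} works under the following hypotheses, in which $\omega$ is the mod $p$ cyclotomic character:
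\begin{enumerate}
\item[(H1)] $p-1\nmid k$;
\item[(H2)] the $p$-class group of $\QQ(\zeta_p)$ has trivial $\omega^{1-k}$-eigenspace;
\item[(H3)] $H^1(G_{\QQ,p},\omega^{k-1})$ has dimension $1$.
\end{enumerate}
His main theorem \cite[Theorem A]{D} says that $r=1$ if and only if two cup products $c_0\cup a_0$ and $c_0\cup b_0$, recalled below, are both non-zero. When $c_0\cup b_0\ne0$, he also identifies $\TT^0_\fm$ with a deformation ring, so that $r$ is the maximal length of a one-parameter deformation.

In related settings, Hsu, Wake and Wang-Erickson \cite{HWWE} bound ranks in weight $2$ for levels with two prime factors, and Maksoud \cite{Mak} obtains two-variable presentations and a rank one criterion in weight $1$.

\subsection{Aim and Setup}\label{aim}
Our aim is to replace the criterion for $r=1$ by a formula for $r$ which needs none of (H1)--(H3) and no congruence on $\ell$.

\begin{setup}\label{basic}
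Let $p>3$ and $\ell\neq p$ be primes, let $k>2$ be even, and put $\alpha=\epsilon\ell^{k/2}$. Let $G=G_{\QQ,p\ell}$, let $\chi$ be the $p$-adic cyclotomic character, and put $\rho_0=1\oplus\chi^{k-1}$. Choose
\begin{itemize}
\item $\sigma_0\in I_p$ with $\omega^{k-1}(\sigma_0)\ne1$;
\item $\tau\in I_\ell$ generating the maximal pro-$p$ quotient of $I_\ell$;
\item an arithmetic Frobenius $\phi\in G_\ell$ acting trivially on $\QQ(\zeta_\ell)$.
\end{itemize}
\end{setup}

We are in Setup~\ref{basic} throughout. Let $G$ act on $M_2(\ZZ_p)$ by conjugation through $\rho_0$. For $n\ge1$, let $\cC^n$ consist of the continuous cochains $u:G^n\to M_2(\ZZ_p)$ whose restriction to $G_p^n$ is lower triangular, with diagonal entries factoring through $(G_p/I_p)^n$. For $n=1$ we also require $u_{21}(\sigma_0)=0$, and we put $\cC^0=0$. Then $\cC$ is closed under the coboundary $d$ and the cup product.

Let $H^n=\bigoplus_{i,j}H^n_{ij}$ be the cohomology of $\bar\cC=\cC/p\cC$, decomposed by matrix entries. Thus $H^1$ is a space of cocycles. Choose decompositions
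\begin{equation}\label{split}
\bar\cC^1=H^1\oplus K^1,\qquad \bar\cC^2=dK^1\oplus H^2\oplus K^2
\end{equation}
that respect matrix entries, with $H^2$ represented by cocycles. Let $\pi:\bar\cC^2\to H^2$ be the projection. Let $h:\bar\cC^2\to K^1$ be the projection to $dK^1$ followed by $d^{-1}$.

Choose a basis $(\eta_a)$ of $H^1$ with each $\eta_a$ in some $H^1_{ij}$, and attach to $\eta_a$ a variable $t_a$ of \emph{weight} $j-i$. Put $\bar P=\FF_p\lb (t_a)_a\rb$, and define
\begin{equation}\label{massey}
\xi_1=\sum_a t_a\eta_a,\qquad
\xi_n=-h\Big(\sum_{i=1}^{n-1}\xi_i\cup\xi_{n-i}\Big),\qquad
\kappa_n=\pi\Big(\sum_{i=1}^{n-1}\xi_i\cup\xi_{n-i}\Big)\quad(n\ge2).
\end{equation}
Here $\kappa_2$ is the cup square. At a class where $\kappa_2,\dots,\kappa_{n-1}$ vanish, the cochains $\xi_1,\dots,\xi_{n-1}$ form a defining system and $\kappa_n$ is its $n$-fold Massey power. Put $\bar\xi=\sum\xi_n$ and $\bar\kappa=\sum\kappa_n$. Let $\bar I\subset\bar P$ be generated by the coordinates of $\bar\kappa$ together with
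\begin{equation}\label{local}
\tr\bar\xi(\tau),\qquad \det\bar\xi(\tau),\qquad\text{the entries of }\big((1+\bar\xi(\phi))\rho_0(\phi)-\alpha\big)\bar\xi(\tau).
\end{equation}
Write $\bar P_1$ for the set of series all of whose monomials have weight $1$.

\subsection{Main Results}

\begin{thmA}\label{thma}
In Setup~\ref{basic},
\[
\rank_{\ZZ_p}(\TT^0_\fm)=\dim_{\FF_p}\bar P_1/(\bar I\cap\bar P_1).
\]
Let $r_n$ be the dimension obtained after adding to $\bar I$ all monomials of degree greater than $2n+1$. Then $r\le n$ if and only if $r_n\le n$, and in that case $r=r_n$.
\end{thmA}

So, for each $n$, the first $2n+1$ steps of \eqref{massey} decide whether $r=n$.

The formula is much simpler in the situation of \cite{D}. Assume $\ell\equiv1\pmod p$, $\epsilon=1$ and (H1)--(H3). We will see that $H^1_{11}=H^1_{22}$ has a basis $a_0$, that $H^1_{12}$ has a basis $c_0$, and that $H^1_{21}$ has a basis $b_0,b_1$, where
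\[
a_0(\tau)=c_0(\tau)=b_1(\tau)=1,\qquad b_0(\tau)=0.
\]
The classes $a_0,b_0,c_0$ are those of \cite{D}. The spaces $H^2_{12}=H^2(G,\omega^{1-k})$ and $H^2_{11}=H^2(G,\FF_p)$ are lines, which we identify with $\FF_p$. Take $K^1$ to consist of cochains vanishing at $\tau$. Let $f,g\in\FF_p\lb x,y\rb$ be the $(1,2)$ and $(1,1)$ entries of $\bar\kappa$ evaluated at
\begin{equation}\label{subst}
\xi_1=\begin{pmatrix}xa_0&c_0\\ yb_0-x^2b_1&-xa_0\end{pmatrix}.
\end{equation}

\begin{thmA}\label{thmb}
Assume $\ell\equiv1\pmod p$, $\epsilon=1$ and \textup{(H1)--(H3)}. Then $\TT^0_\fm$ is the quotient of $\ZZ_p\lb x,y\rb$ by two series lifting $f$ and $g$. In particular it is a complete intersection, and
\[
\rank_{\ZZ_p}(\TT^0_\fm)=\dim_{\FF_p}\FF_p\lb x,y\rb/(f,g).
\]
Modulo $(x,y)^2$ we have $f\equiv-2(c_0\cup a_0)x+\mu y$ and $g\equiv(c_0\cup b_0)y$ for some $\mu\in\FF_p$. When both cup products vanish, $\mu$ is the Massey product $\langle c_0,b_0,c_0\rangle$ formed in $\bar\cC$.
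\end{thmA}

The Jacobian determinant of $(f,g)$ at the origin is $-2(c_0\cup a_0)(c_0\cup b_0)$. Hence the case $r=1$ of Theorem~\ref{thmb} is Deo's theorem for $k>2$.

\begin{corB}\label{cor1}
Keep the hypotheses of Theorem~\ref{thmb}.
\begin{enumerate}
\item We have $r\ge\ord(f)\ord(g)$, with equality if and only if the lowest degree parts of $f$ and $g$ are coprime.
\item If one of $c_0\cup a_0$, $c_0\cup b_0$, $\mu$ is non-zero, then $\TT^0_\fm$ is monogenic. One of the curves $f=0$, $g=0$ is then smooth, and $r$ is the order of vanishing of the other series along it.
\item If all three vanish, then $\TT^0_\fm$ is not monogenic and $r\ge4$.
\end{enumerate}
\end{corB}

For Eisenstein primes not dividing $\ell^2-1$, one sequence of Massey powers suffices.

\begin{corB}\label{cor2}
Assume \textup{(H1)--(H3)}, $\alpha\equiv1\pmod p$ and $\ell\not\equiv\pm1\pmod p$. Then $H^1_{12}$ and $H^1_{21}$ are lines, with generators $c_0$ and $b_0$, say. The least $n$ for which $\kappa_n$ is non-zero at $\left(\begin{smallmatrix}0&c_0\\ b_0&0\end{smallmatrix}\right)$ is $2r+1$.
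\end{corB}

A failure of (H3) forces the rank to be large.

\begin{corB}\label{cor3}
Assume $\ell\equiv1\pmod p$, $\epsilon=1$, \textup{(H1)} and \textup{(H2)}. If $\gamma=\dim H^1(G_{\QQ,p},\omega^{k-1})$, then $r\ge2^{\gamma-1}$.
\end{corB}

Finally, let $M>1$ be squarefree and prime to $p$, and choose a sign for each $\ell\mid M$. Define $\TT^0_\fm$ in level $\Gamma_0(M)$ with these signs. Define $\bar I$ using $G=G_{\QQ,pM}$ and the elements \eqref{local} for every $\ell\mid M$.

\begin{thmA}\label{thmc}
If $p-1\nmid k$, then Theorem~\ref{thma} holds in level $\Gamma_0(M)$.
\end{thmA}

\begin{rem}
As in \cite{WWE1}, the answer is cohomological. We do not obtain elementary expressions, in the style of Merel, for the higher coefficients of $f$ and $g$. Nor do we determine which ranks occur as $\ell$ varies.
\end{rem}

\subsection{Sketch of the proofs of main results}
The recursion \eqref{massey} is Kuranishi's (see \cite{GM}). Wang-Erickson \cite{WE} used such higher products to present Galois deformation rings, and to present pseudodeformation rings as rings of invariants. An integral form of \eqref{massey} presents a ring of ordinary lifts of $\rho_0 \bmod p$. We impose on it the unramified-or-Steinberg condition of \cite{WWE2}, which is also used in \cite{W,D}.

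Rather than the weight zero part $R$ of this ring, we study its weight one part $B$. Pan's finiteness theorem shows that $B$ is finite over $\ZZ_p$. Theorems of Skinner--Wiles and Newton--Thorne show that its rank is $r$. The main point is then to prove that $B$ has no $p$-torsion.

Under (H2), the module $B$ is a ring with as many relations as variables, and finiteness implies flatness, as in B\"ockle's argument \cite{Bo}. In general $B$ need not be cyclic. We write the condition at $\ell$ as the vanishing of five Pfaffians, and tensor the Buchsbaum--Eisenbud complex with the Koszul complex of the other relations. Euler characteristics bound the weights in this complex. The bounds give enough depth to apply the acyclicity lemma in weight one.

\subsection{Structure of the paper}
The module $B$ is constructed in \S\ref{defsec} and shown to be free over $\ZZ_p$ in \S\ref{prelimsec}. Its rank is computed in \S\ref{heckesec}. The theorems and corollaries are deduced in \S\ref{mainsec}.

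\subsection{Notation}
We write $G_{\QQ,n}$ for the Galois group of the maximal extension of $\QQ$ unramified outside $n\infty$. For $q\in\{p,\ell\}$, we write $G_q$ for the absolute Galois group of $\QQ_q$ and $I_q$ for its inertia group. These embed in $G$ by \cite{CC}.

If the variables of a power series ring $S$ carry weights, then $S_w$ is the set of series all of whose monomials have weight $w$. It is a finite module over the complete noetherian local ring $S_0$. The same notation applies to quotients by ideals with homogeneous generators. A $2\times2$ matrix is \emph{homogeneous} if its $(i,j)$ entry has weight $j-i$. The maximal ideal of a local ring $A$ is $m_A$.

\section{Deformation rings}\label{defsec}

The group $G$ acts on the $(i,j)$ entry of $M_2(\FF_p)$ by $\omega_{ij}=\omega^{(k-1)(i-j)}$. Let $\partial_{ij}:H^2_{ij}\to H^2(G_\ell,\omega_{ij})$ be the restriction map.

\begin{lem}\label{cohom}
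\begin{enumerate}
\item The spaces $H^1_{ii}$ and $H^2_{ii}=H^2(G,\FF_p)$ have dimension $1$ if $\ell\equiv1\pmod p$ and vanish otherwise. The map $\partial_{ii}$ is bijective.
\item We have $H^n_{21}=H^n(G,\omega^{k-1})$ for $n=1,2$, and $\dim H^2_{21}=\dim H^1_{21}-1$. The map $\partial_{21}$ is surjective.
\item The space $H^1_{12}$ is the kernel of $H^1(G,\omega^{1-k})\to H^1(G_p,\omega^{1-k})$, and $\dim H^2_{12}=\dim H^1_{12}$. If $p-1\nmid k$, then both maps in
\[
H^2_{12}\to H^2(G,\omega^{1-k})\to H^2(G_\ell,\omega^{1-k})
\]
are surjective.
\end{enumerate}
\end{lem}

\begin{proof}
For $V=\omega_{ij}$, Poitou--Tate duality gives an exact sequence
\[
H^2(G,V)\to H^2(G_p,V)\oplus H^2(G_\ell,V)\to H^0(G,V^*(1))^*\to0.
\]
Each local term alone surjects onto the last group. Hence $H^2(G,V)$ surjects onto each local term. Also $H^2(G_p,V)=0$ unless $V=\omega$. Part (2) follows from this and the global Euler characteristic formula, since the condition at $\sigma_0$ only selects a complement to the $1$-coboundaries.

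Continuous cochains on $G_p$ extend to $G$. For $V=\omega^{1-k}$ we therefore have an exact sequence
\[
0\to H^1_{12}\to H^1(G,V)\to H^1(G_p,V)\to H^2_{12}\to H^2(G,V)\to H^2(G_p,V)\to0.
\]
For both $G$ and $G_p$, the Euler characteristic formula gives $\dim H^1-\dim H^2=1$. This proves (3).

For the diagonal entries, the corresponding sequence ends with
\[
H^1(G,\FF_p)\oplus H^1(G_p/I_p,\FF_p)\to H^1(G_p,\FF_p)\to H^2_{ii}\to H^2(G,\FF_p)\to0.
\]
By class field theory, the first map is onto, $H^1_{ii}=\operatorname{Hom}((\ZZ/\ell\ZZ)^\times,\FF_p)$, and $\dim H^1(G,\FF_p)=1+\dim H^1_{ii}$. The Euler characteristic formula gives $\dim H^2(G,\FF_p)=\dim H^1_{ii}$. This is also the dimension of $H^2(G_\ell,\FF_p)$, so the surjection $\partial_{ii}$ is bijective.
\end{proof}

\begin{defi}
Let $A$ be a complete noetherian local ring with residue field $\FF_p$. An ordinary lift over $A$ is a continuous representation $\rho:G\to\GL_2(A)$ with $\rho\equiv\rho_0\pmod{m_A}$ such that $\rho|_{G_p}$ is lower triangular, its diagonal entries on $I_p$ are $1$ and $\chi^{k-1}$, and $\rho(\sigma_0)$ is diagonal.
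\end{defi}

Each $\cC^n$ is torsion-free and $p$-adically complete. So any lift of a basis of $\bar\cC^n$ is a topological basis of $\cC^n$. Working entry by entry, we lift \eqref{split} to
\[
\cC^1=\tilde H^1\oplus\tilde K^1,\qquad\cC^2=d\tilde K^1\oplus\tilde H^2\oplus\tilde K^2,
\]
and we keep the notation $h,\pi,\eta_a$ for the lifts.

Let $P=\ZZ_p\lb(t_a)_a\rb$ and $\eta(t)=\sum t_a\eta_a$. Solving degree by degree gives a unique series $\xi$, with coefficients in $\cC^1$ and no constant term, such that
\[
\xi=\eta(t)-h\big(d\eta(t)+\xi\cup\xi\big).
\]
Put $\Omega=d\xi+\xi\cup\xi$ and $\kappa=\pi(\Omega)$. The series $\xi$ and $\kappa$ are homogeneous and reduce to $\bar\xi$ and $\bar\kappa$. Let $J\subset P$ be generated by the coordinates of $\kappa$, and put $\rho=(1+\xi)\rho_0$.

\begin{lem}\label{kur}
The reduction of $\rho$ modulo $J$ is the universal ordinary lift. The obstruction to lifting it to $P/m_PJ$ is represented by a cocycle whose class in $H^2\otimes J/m_PJ$ is $\kappa$.
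\end{lem}

\begin{proof}
It suffices to consider finite rings $A$. The ordinary lifts over $A$ are the maps $(1+u)\rho_0$ with $u\in\cC^1\otimes m_A$ and $\Omega_u:=du+u\cup u=0$. Write the $\tilde H^1$-component of $u$ as $\eta(s)$, with $s_a\in m_A$. The equation $h(\Omega_u)=0$ reads $u=\eta(s)-h(d\eta(s)+u\cup u)$. As $m_A$ is nilpotent, its only solution is $u=\xi(s)$.

It remains to show that $u=\xi(s)$ and $\kappa(s)=0$ imply $\Omega_u=0$. They imply $\Omega_u\in\tilde K^2\otimes m_A$. We also have
\begin{equation}\label{bianchi}
d\Omega_u=\Omega_u\cup u-u\cup\Omega_u.
\end{equation}
If $\Omega_u\in\tilde K^2\otimes m_A^n$, then its image in $K^2\otimes m_A^n/m_A^{n+1}$ is a cocycle by \eqref{bianchi}, and so it is zero. Induction gives $\Omega_u=0$.

In particular $\Omega\equiv0\pmod J$. Modulo $m_PJ$ it is a cocycle by \eqref{bianchi}, its class is $\pi(\Omega)=\kappa$, and $\rho(\sigma)\rho(\sigma')\rho(\sigma\sigma')^{-1}\equiv1+\Omega(\sigma,\sigma')$.
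\end{proof}

\begin{defi}
Let $I\subset P$ be generated by $J$, by $\tr\xi(\tau)$ and $\det\xi(\tau)$, and by the entries of $(\rho(\phi)-\alpha)\xi(\tau)$. Put
\[
R=(P/I)_0,\qquad B=(P/I)_1.
\]
\end{defi}

Then $B/pB=\bar P_1/(\bar I\cap\bar P_1)$. Modulo $J$, the character $\chi^{1-k}\det\rho$ is pro-$p$ and unramified at $p$, so it factors through $\operatorname{Gal}(\QQ(\zeta_\ell)/\QQ)$. Hence
\begin{equation}\label{det}
\det\rho(\phi)\equiv\ell^{k-1}\pmod J,\qquad\det\rho\equiv\chi^{k-1}\pmod I.
\end{equation}

We use the following case of \cite[Theorem 5.1.2]{P}.

\begin{thm}[Pan]\label{pan}
Consider the universal ring for pseudo-representations of $G$ that lift $1+\omega^{k-1}$, have determinant $\chi^{k-1}$, and restrict on $G_p$ to a sum of characters $\psi_1+\psi_2$ with $\psi_1$ residually trivial. This ring is finite over $\ZZ_p\lb1+p\ZZ_p\rb$, acting through $\psi_1|_{I_p}$.
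\end{thm}

\begin{lem}\label{finite}
The ring $R$ is topologically generated by the values of $\tr\rho$, and the $R$-module $B$ is generated by the values of $\rho_{12}$. Both are finite over $\ZZ_p$.
\end{lem}

\begin{proof}
The $\eta_a$ are linearly independent functions modulo $p$. So suitable values of the entries of $\xi$ form a homogeneous system of coordinates on $P$. Hence $B$ is generated by values of $\rho_{12}$, and $R$ is topologically generated by diagonal entries and products $\rho_{12}(\sigma)\rho_{21}(\sigma')$. With $\lambda=\chi^{k-1}(\sigma_0)$, we have
\begin{equation}\label{entries}
\begin{gathered}
\rho_{11}(\sigma)=\frac{\tr\rho(\sigma_0\sigma)-\lambda\tr\rho(\sigma)}{1-\lambda},\\
\rho_{12}(\sigma)\rho_{21}(\sigma')=\rho_{11}(\sigma\sigma')-\rho_{11}(\sigma)\rho_{11}(\sigma').
\end{gathered}
\end{equation}
Thus traces generate $R$, and $R$ is a quotient of the ring in Theorem~\ref{pan}. In this quotient $\psi_1|_{I_p}$ is trivial, so $R$ is finite over $\ZZ_p$. Finally, $B$ is finite over $R$.
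\end{proof}

\section{Preliminary results}\label{prelimsec}

The goal of this section is to prove that $B$ is free over $\ZZ_p$.

\subsection{The relations at $\ell$}\label{relsec}
Let $\Sigma$ be the set of pairs $(i,j)$ with $\omega_{ij}(\phi)\ne\ell$ in $\FF_p$. Then $H^2(G_\ell,\omega_{ij})$ vanishes for $(i,j)\in\Sigma$ and is a line otherwise. Note that $\Sigma$ is empty if $\ell\equiv1\pmod p$.

Adjoin a variable $u_{ij}$ of weight $j-i$ for each $(i,j)\in\Sigma$, and put
\[
Q=P\lb(u_{ij})\rb,\qquad J_Q=(J,(u_{ij})),\qquad T=\rho(\tau)+\sum_{(i,j)\in\Sigma}u_{ij}E_{ij},
\]
where the $E_{ij}$ are the matrix units. By Lemma~\ref{cohom}, $Q$ has two variables of weight $0$. Let $n_+$ and $n_-$ be its numbers of variables of weights $1$ and $-1$.

Let $F$ be obtained from $\rho(\phi)$ by multiplying its first row by $\ell^{k-1}/\det\rho(\phi)$. Then $\det F=\ell^{k-1}$, and $F\equiv\rho(\phi)\pmod J$ by \eqref{det}. Put
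\[
N=T-1,\qquad e=FTF^{-1}T^{-\ell}-1.
\]
All these matrices are homogeneous. The entries of $e$ lie in $J_Q$, by the tame relation.

\begin{lem}\label{rel}
There are $n_--2$ coordinates $s_1,\dots,s_{n_--2}$ of $\kappa_{21}$, for a suitable basis of $\tilde H^2$, with the following properties.
\begin{enumerate}
\item If $p-1\nmid k$, then $J_Q$ is generated by the entries of $e$, the $s_a$, and $n_+-1$ elements of weight $1$.
\item If $\ell^k\equiv1\pmod p$, then $J_Q$ is generated by $e_{11},e_{22},e_{21}$, the $s_a$, and the coordinates of $\kappa_{12}$.
\item If $\ell\equiv1\pmod p$, then $\kappa_{11}$ is a unit multiple of $e_{11}$ modulo $m_QJ_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For an unramified $\FF_p[G_\ell]$-module $V$ there is a functorial isomorphism $H^2(G_\ell,V)\simeq V/(\phi-\ell)V$. It sends an extension to the value of the tame relator $\phi\tau\phi^{-1}\tau^{-\ell}$ on lifts of $\phi$ and $\tau$. So Lemma~\ref{kur} gives
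\[
e_{ij}\equiv\partial_{ij}(\kappa_{ij})\pmod{m_QJ_Q}\qquad\text{for }(i,j)\notin\Sigma.
\]
For $(i,j)\in\Sigma$, the definition of $T$ gives
\[
e_{ij}\equiv(\omega_{ij}(\phi)-\ell)u_{ij}\pmod{JQ+m_QJ_Q}.
\]

Choose a basis of each $H^2_{ij}$ that extends a basis of $\ker\partial_{ij}$. The ideal $J_Q$ is generated by the coordinates of $\kappa$ and the $u_{ij}$. If $\partial_{ij}$ is surjective, the two congruences and Nakayama's lemma let us replace the generators in position $(i,j)$ by $e_{ij}$ and the coordinates along $\ker\partial_{ij}$.

By Lemma~\ref{cohom}, $\partial_{ii}$ is bijective, and $\partial_{21}$ is surjective with kernel of dimension
\[
\dim H^1_{21}-1-\dim H^2(G_\ell,\omega_{21})=n_--2.
\]
If $p-1\nmid k$, then $\partial_{12}$ is surjective, and its kernel likewise has dimension $n_+-1$. This gives (1) and (3). In case (2) we have $(1,2)\notin\Sigma$, and we leave the generators in that position unchanged.
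\end{proof}

The series $\tr N$ has weight $0$ and a linear part that is non-zero modulo $p$. Hence
\[
S=Q/(\tr N)
\]
is a power series ring over $\ZZ_p$ with $n_+$, $1$ and $n_-$ variables of weights $1$, $0$ and $-1$. Let $\fa\subset S$ be generated by $\det N$ and the entries of $(F-\alpha)N$. Then $P/I=S/(\fa+J_QS)$. Explicit equations for local deformation rings of this kind are given in \cite{Sh}. We need the following description.

\begin{lem}\label{pf}
The entries of $e$ lie in $\fa$. There is a homogeneous complex of free $S$-modules
\[
E:\quad 0\to S\to S^5\to S^5\to S
\]
with $H_0(E)=S/\fa$, which is split exact at every prime not containing $\fa$. Its generators have weight $0$ in degrees $0$ and $3$, and weights $-1,0,0,0,1$ in degrees $1$ and $2$.
\end{lem}

\begin{proof}
Modulo $\fa$ we have $N^2=0$ and $FN=\alpha N$. Taking adjugates gives $\ell^{k-1}NF^{-1}=\alpha N$. Thus $FNF^{-1}=\alpha^2\ell^{1-k}N=\ell N$, and so $FTF^{-1}=T^\ell$.

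Write $N=\left(\begin{smallmatrix}x&z\\ v&-x\end{smallmatrix}\right)$ and $F-\alpha=\left(\begin{smallmatrix}m_1&m_2\\ m_3&m_4\end{smallmatrix}\right)$. The generators of $\fa$ are
\[
x^2+zv,\quad m_1x+m_2v,\quad m_1z-m_2x,\quad m_3x+m_4v,\quad m_3z-m_4x.
\]
Up to sign, these are the $4\times4$ Pfaffians of
\[
\begin{pmatrix}
0&0&-v&x&m_1\\
0&0&x&z&m_2\\
v&-x&0&0&m_3\\
-x&-z&0&0&m_4\\
-m_1&-m_2&-m_3&-m_4&0
\end{pmatrix}.
\]
Let $E$ be the complex whose middle map is this matrix and whose outer maps are given by the signed Pfaffians. For a generic alternating matrix this complex is a resolution \cite[Theorem 2.1]{BE}. It therefore becomes split exact when any Pfaffian is inverted, and this property survives specialization.

The $(i,j)$ entry of the matrix has weight $w_i+w_j$, where $(w_i)=(0,1,-1,0,0)$. The Pfaffian omitting the index $i$ has weight $-w_i$. So the generators have weights $-w_i$ in degree $1$, weights $w_i$ in degree $2$, and weight $0$ in degree $3$.
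\end{proof}

\subsection{Freeness when $p-1\nmid k$}
We first recall the depth of modules over a Segre product (compare \cite{GW}).

\begin{lem}\label{depth}
Let $\bar S$ be a power series ring over $\FF_p$ with $n_+\ge1$, $\nu$ and $n_-\ge2$ variables of weights $1$, $0$ and $-1$. The $\bar S_0$-module $\bar S_j$ has depth $\nu+n_++n_--1$ if $-n_+<j<n_-$, and depth at least $\nu+n_-$ if $j=n_-$.
\end{lem}

\begin{proof}
The variables of weight $0$ form a regular sequence, so we may assume $\nu=0$. If $n_+=1$, then $\bar S_0$ is regular of dimension $n_-$ and $\bar S_j$ is free for $j\ge0$.

Otherwise let $X=\mathbb P^{n_+-1}\times\mathbb P^{n_--1}$. Then $\bar S_j$ is the completion of $\bigoplus_{i\in\ZZ}H^0(X,\mathcal O(i+j,i))$. Its local cohomology vanishes in degrees $0$ and $1$, and equals $\bigoplus_iH^q(X,\mathcal O(i+j,i))$ in degree $q+1\ge2$. Let $0<q<\dim X$. By the K\"unneth formula, this sum can be non-zero only if $q=n_--1$ and $j\ge n_-$, or if $q=n_+-1$ and $j\le-n_+$.
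\end{proof}

\begin{prop}\label{flat}
If $p-1\nmid k$, then $B$ is free over $\ZZ_p$.
\end{prop}

\begin{proof}
By Lemmas~\ref{rel} and \ref{pf}, $P/I$ is the quotient of $S/\fa$ by $n_+-1$ elements of weight $1$ and $n_--2$ elements of weight $-1$. Tensor $E$ with the Koszul complex on these elements, and let $L$ be the weight one part of the result. This is a complex of finite, $p$-torsion-free $S_0$-modules with $H_0(L)=B$. Its length is
\[
3+(n_+-1)+(n_--2)=n_++n_-.
\]

The tensor product is split exact away from $\operatorname{Spec}(P/I)$. So a power of $\ker(S_0\to R)$ kills the homology of $L/pL$. Since $R/pR$ is finite by Lemma~\ref{finite}, this homology has finite length.

Put $\bar S=S/pS$. A generator of weight $w$ in the tensor product contributes a summand $\bar S_{1-w}$ to $L/pL$, and $1-n_-\le w\le n_+$. If $w>1-n_-$, this summand has depth $n_++n_-$ by Lemma~\ref{depth} with $\nu=1$. If $w=1-n_-$, it has depth at least $n_-+1$. In the latter case the generator is the product of all $n_--2$ Koszul generators of weight $-1$ with a generator of $E$ of weight $-1$. It therefore lies in degree at most $n_-$.

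Thus $L_i/pL_i$ has depth at least $i$ for every $i$. By the acyclicity lemma \cite[Lemme I.1.8]{PS}, a finite complex with this property and with homology of finite length is exact in positive degrees. Hence $H_1(L/pL)=0$. The exact sequence $H_1(L/pL)\to B\xrightarrow{p}B$ shows that $B$ has no $p$-torsion.
\end{proof}

\subsection{The cyclic case}

\begin{prop}\label{ci}
Suppose that $H^1_{12}$ is spanned by a single class which is ramified at $\ell$. If $\alpha\not\equiv1\pmod p$, then $B=0$. If $\alpha\equiv1\pmod p$, then:
\begin{enumerate}
\item $B$ is the weight one part of $P/(J,\tr\xi(\tau),\det\xi(\tau))$.
\item With $z=N_{12}$, there is an isomorphism of $S_0$-modules
\[
B\simeq S_0/(\det N,\ \kappa_{12}/z,\ e_{11},\ zs_1,\dots,zs_{n_--2}).
\]
The ring on the right is a complete intersection and is free over $\ZZ_p$.
\item If $\ell\equiv1\pmod p$ and $n_-=2$, then $e_{11}$ may be replaced by $\kappa_{11}$ in \textup{(2)}.
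\end{enumerate}
\end{prop}

\begin{proof}
The existence of a ramified class forces $\ell^k\equiv1\pmod p$. So $n_+=1$, and we may take $z$ as the variable of weight $1$. Then $S_1=zS_0$, and $S_0$ is a power series ring over $\ZZ_p$ in $n_-+1$ variables. Let $\fn$ be its maximal ideal.

For $s$ of weight $w$, put $s'=z^{-w}s\in S_0$. Apply this entry by entry to homogeneous matrices; it respects products. Let $I'$ and $J'$ be the ideals of $S_0$ obtained in this way from $\fa+J_QS$ and $J_QS$. Since their generators have weight at most $1$, division by $z$ gives $B\simeq S_0/I'$.

Work modulo $\det N$, so that $N'=\left(\begin{smallmatrix}x&1\\-x^2&-x\end{smallmatrix}\right)$. Conjugation by $\left(\begin{smallmatrix}1&0\\-x&1\end{smallmatrix}\right)$, which is the identity modulo $\fn$, turns $N'$ into $E_{12}$. It turns $F'$ into a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a\equiv1$ and $c\equiv0$ modulo $\fn$. In this basis, the entries of $(F'-\alpha)N'$ generate $(a-\alpha,c)$. So $B=0$ unless $\alpha\equiv1\pmod p$, which we now assume. In the same basis,
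\begin{equation}\label{eprime}
e'=\begin{pmatrix}-\ell c&a-\ell d\\0&c\end{pmatrix}F'^{-1}T'^{-\ell}.
\end{equation}
As $ad-bc=\ell^{k-1}$ and $a+\alpha$ is a unit, the entries of $e'$ generate
\[
(c,a^2-\ell^k)=(c,a-\alpha).
\]
Hence $I'=(\det N)+J'$, which is (1).

Put $V=I'/(\fn I'+(\det N))$. Modulo $\fn$, the matrix $F'^{-1}T'^{-\ell}$ is upper triangular with diagonal entries $1$ and $\ell^{1-k}\equiv\ell$. So \eqref{eprime} gives $e'_{21}=0$ and $e_{11}+e_{22}=0$ in $V$. By Lemma~\ref{rel}(2), $V$ is spanned by $\kappa'_{12}$, $e_{11}$ and the $s'_a$. Nakayama's lemma gives the presentation in (2).

This presentation has $n_-+1$ relations, and $B/pB$ is finite. Therefore these relations and $p$ form a regular sequence in $S_0$. This proves the rest of (2).

In case (3) there are no $s_a$. The weight zero part of $m_QJ_QS$ is then contained in $\fn I'+ze_{21}S_0$, so it maps to zero in $V$. Now apply Lemma~\ref{rel}(3).
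\end{proof}

\begin{prop}\label{free}
In Setup~\ref{basic}, $B$ is free of finite rank over $\ZZ_p$.
\end{prop}

\begin{proof}
By Proposition~\ref{flat} we may assume $p-1\mid k$. Then $\omega^{1-k}=\omega$, and $H^1(G,\omega)$ is spanned by the Kummer classes of $p$ and $\ell$. So $H^1_{12}$ is either zero or spanned by the class of $\ell$. In the first case $P_1=0$. In the second case Proposition~\ref{ci} applies.
\end{proof}

\section{Hecke algebras}\label{heckesec}

The ring $\TT^0_\fm$ is reduced and free over $\ZZ_p$. By Atkin--Lehner theory, its $\overline\QQ_p$-points correspond to the newforms $\mathbf f$ of weight $k$ such that
\begin{itemize}
\item $a_q(\mathbf f)\equiv1+q^{k-1}$ for all primes $q\ne\ell$;
\item $\mathbf f$ has level $1$, or has level $\Gamma_0(\ell)$ and $a_\ell(\mathbf f)=\epsilon\ell^{k/2-1}$.
\end{itemize}
Call these newforms \emph{admissible}. Their Galois representations $\rho_{\mathbf f}$ are irreducible, and they are ordinary at $p$ because $a_p(\mathbf f)$ is a unit. None of them has complex multiplication, since the level is squarefree and the character is trivial.

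Besides local-global compatibility \cite{Ca,Sa}, we use the following results.
\begin{enumerate}
\item[(a)] \cite{SW}: An irreducible $p$-adic representation of $G$ with residual semisimplification $1\oplus\omega^{k-1}$, determinant $\chi^{k-1}$ and an unramified rank one quotient on $G_p$ comes from a newform of weight $k$.
\item[(b)] \cite[Theorem 5.4]{NT}: If a newform $\mathbf f$ of weight at least $2$ has no complex multiplication, then $H^1_f(\QQ,\ad\rho_{\mathbf f})=0$.
\item[(c)] \cite{PR}: A $p$-adic representation of $G_p$ is semistable if it has a subrepresentation on which $I_p$ acts by $\chi^{k-1}$, with unramified quotient. As $k>2$, its two Frobenius slopes differ by more than $1$, so it is crystalline.
\item[(d)] \cite{So}: $H^2(G,\QQ_p(k))=0$.
\end{enumerate}

\begin{prop}\label{rank}
There is a surjection $R\to\TT^0_\fm$ sending $\tr\rho(\frob_q)$ to $T_q$ for $q\nmid p\ell$. The $R$-module $B[1/p]$ is isomorphic to $\TT^0_\fm[1/p]$.
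\end{prop}

\begin{proof}
By Lemma~\ref{finite}, $R[1/p]$ is a finite product of Artin local rings $R_\fp$. Let $k(\fp)$ be the residue field. Call $\fp$ reducible if it contains all products $\rho_{12}(\sigma)\rho_{21}(\sigma')$.

Suppose first that $\fp$ is reducible. Then $\rho_{11}$ and $\rho_{22}$ are characters modulo $\fp$. Their values at $\tau$ have sum $2$ and product $1$, so both are $1$. Thus $\rho_{11}$ is everywhere unramified, and the two characters are $1$ and $\chi^{k-1}$.

For an $R$-linear map $\beta:B\to k(\fp)$, the function $\chi^{1-k}\cdot(\beta\circ\rho_{12})$ is a cocycle with values in $k(\fp)(1-k)$ which vanishes on $G_p$. Its class is also trivial at $\ell$, because $H^1(G_\ell,\QQ_p(1-k))=0$. By (d) and Poitou--Tate duality it is a coboundary. It vanishes at $\sigma_0$, so it is zero. Lemma~\ref{finite} gives $\beta=0$, and hence $B_\fp=0$.

Suppose next that $\fp$ is not reducible. Choose values $b$ of $\rho_{12}$ and $c$ of $\rho_{21}$ with $bc\notin\fp$. Both composites of the maps $b:R_\fp\to B_\fp$ and $c:B_\fp\to R_\fp$ are invertible, so $B_\fp\simeq R_\fp$. Moreover
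\[
\rho_\fp=\begin{pmatrix}\rho_{11}&(bc)^{-1}c\rho_{12}\\ b\rho_{21}&\rho_{22}\end{pmatrix}
\]
is a representation over $R_\fp$. Its reduction is absolutely irreducible, since $\rho_\fp(\sigma_0)$ is diagonal with distinct eigenvalues and neither off-diagonal entry vanishes identically. By (a), this reduction is $\rho_{\mathbf f}$ for a newform $\mathbf f$ of weight $k$ and trivial character.

By (c), the level of $\mathbf f$ is prime to $p$. Also
\begin{equation}\label{ap}
a_p(\mathbf f)=\rho_{11}(\frob_p)+p^{k-1}\rho_{11}(\frob_p)^{-1}\quad\text{in }k(\fp),
\end{equation}
and this is residually $1$. At $\ell$, either $\rho_{\mathbf f}(\tau)=1$ and $\mathbf f$ has level $1$, or $\rho_{\mathbf f}(\tau)$ is a non-trivial unipotent matrix and $\mathbf f$ has level $\ell$. In the second case $\phi$ acts on the image of $\rho_{\mathbf f}(\tau)-1$ by $\ell a_\ell(\mathbf f)$, so $\ell a_\ell(\mathbf f)=\alpha$. Thus $\mathbf f$ is admissible.

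We claim that $R_\fp$ is a field. Otherwise it surjects onto $k(\fp)[\varepsilon]/(\varepsilon^2)$, and $\rho_\fp$ gives a class in $H^1(G,\ad\rho_{\mathbf f})$. This class is crystalline at $p$ by (c). At $\ell$ we have $H^1=H^1_f$, because the local component of $\mathbf f$ is generic and so $H^0(G_\ell,\ad\rho_{\mathbf f}(1))=0$. By (b) the class is zero. Then all traces lie in $k(\fp)$, contradicting Lemma~\ref{finite}.

Conversely, let $\mathbf f$ be admissible. Write $\rho_{\mathbf f}$ over a finite extension of $\QQ_p$, with ring of integers $\mathcal O$, in a basis where $\rho_{\mathbf f}(\sigma_0)=\rho_0(\sigma_0)$. Ordinarity makes it lower triangular on $G_p$. By the identities \eqref{entries}, its diagonal entries are integral and congruent to those of $\rho_0$, and all products of opposite off-diagonal entries lie in $m_{\mathcal O}$. After a ramified quadratic extension and a diagonal conjugation, all off-diagonal entries lie in $m_{\mathcal O}$. We obtain an ordinary lift over $\ZZ_p+m_{\mathcal O}$. It satisfies the conditions at $\ell$ by local-global compatibility, so it defines a point of $R$ that is not reducible.

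Since traces generate $R$, we have matched the $\overline\QQ_p$-points of $R$ that are not reducible with the admissible newforms, compatibly with the Galois action. The product of the corresponding fields $R_\fp$ is therefore $\TT^0_\fm[1/p]$, and $B[1/p]$ is free of rank one over it.

By Chebotarev's theorem, the image of $R$ is generated by the $T_q$ with $q\nmid p\ell$. It contains $T_p$ by \eqref{ap}, and $w_\ell=-\epsilon$. So the image is $\TT^0_\fm$.
\end{proof}

\section{Main results}\label{mainsec}

\begin{proof}[Proof of Theorem~\ref{thma}]
Propositions~\ref{free} and \ref{rank} give
\[
r=\dim_{\QQ_p}B[1/p]=\dim_{\FF_p}B/pB=\dim_{\FF_p}\bar P_1/(\bar I\cap\bar P_1).
\]

Put $\bar B=B/pB$ and let $\fn$ be the maximal ideal of $\bar P_0$. A monomial of weight $1$ and degree greater than $2n+1$ lies in $\fn^{n+1}\bar P_1$. Hence
\[
\dim\bar B/\fn^{n+1}\bar B\le r_n\le r.
\]
So $r\le n$ implies $r_n\le n$. If $r_n\le n$, then $\fn^j\bar B=\fn^{j+1}\bar B$ for some $j\le n$. Nakayama's lemma gives $\fn^j\bar B=0$, and so $r=r_n$.
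\end{proof}

\begin{lem}\label{regular}
Assume \textup{(H1)}, \textup{(H2)} and $\alpha\equiv1\pmod p$. Then $H^1_{12}$ is spanned by a class ramified at $\ell$, and $H^2_{12}=H^2(G,\omega^{1-k})$ is a line. The ring in Proposition~\ref{ci}\textup{(2)} is $\TT^0_\fm$.
\end{lem}

\begin{proof}
By (H2), evaluation at $\tau$ is injective on $H^1_{12}$. So $\dim H^2_{12}=\dim H^1_{12}\le1$. Since $\ell^k\equiv1\pmod p$, the group $H^2(G_\ell,\omega^{1-k})$ is a line. The surjections in Lemma~\ref{cohom}(3) are therefore isomorphisms, which gives the first two claims.

The ring in question is $R/\operatorname{Ann}(B)$. As $B$ is torsion-free, $\operatorname{Ann}(B)=\operatorname{Ann}(B[1/p])$. By Proposition~\ref{rank}, this is the kernel of $R\to\TT^0_\fm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
By Lemma~\ref{cohom}(2), $\dim H^1_{21}\ge2$. By (H3), the kernel of evaluation at $\tau$ on $H^1_{21}$ is a line. So $\dim H^1_{21}=2$. With Lemmas~\ref{cohom} and \ref{regular}, this gives the bases described in the introduction. Evaluation at $\tau$ maps $H^1$ onto $M_2(\FF_p)$, so $K^1$ can indeed be chosen to vanish at $\tau$.

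Now $\Sigma$ is empty and $n_-=2$. Proposition~\ref{ci} and Lemma~\ref{regular} give
\[
\TT^0_\fm\simeq P_0/(\tr N,\ \det N,\ \kappa_{12}/z,\ \kappa_{11}).
\]
Modulo $p$ we may write
\[
\xi_1=\begin{pmatrix}t_1a_0&zc_0\\ t_3b_0+t_4b_1&t_2a_0\end{pmatrix},\qquad
N=\begin{pmatrix}t_1&z\\ t_4&t_2\end{pmatrix},\qquad
\bar P_0=\FF_p\lb t_1,t_2,zt_3,zt_4\rb.
\]
Put $x=t_1$ and $y=zt_3$. The first two relations say $t_2=-x$ and $zt_4=-x^2$. Thus $P_0/(\tr N,\det N)\simeq\ZZ_p\lb x,y\rb$. By homogeneity, the reductions of $\kappa_{12}/z$ and $\kappa_{11}$ are obtained by the substitution \eqref{subst}. In particular that substitution converges, and these reductions are $f$ and $g$.

Each term of $f$ comes from a word in the entries of \eqref{subst} that leads from index $1$ to index $2$. The words of length at least two and of degree one in $x,y$ are $a_0c_0$, $c_0a_0$ and $c_0b_0c_0$. The first two contribute
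\[
(a_0\cup c_0-c_0\cup a_0)x=-2(c_0\cup a_0)x.
\]
The third contributes $\mu y$, where
\[
\mu=-\pi\big(c_0\cup h(b_0\cup c_0)+h(c_0\cup b_0)\cup c_0\big).
\]
If both cup products vanish, this is the triple Massey product, and it has no indeterminacy in $\bar\cC$. For $g$ the words lead from index $1$ to itself, and the only such word is $c_0b_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
By Theorem~\ref{thmb}, $r$ is the intersection multiplicity of $f$ and $g$. Part (1) and the formula in (2) are standard properties of this number \cite[\S3.3]{F}. By Nakayama's lemma, $\TT^0_\fm$ is monogenic exactly when $f$ or $g$ has a non-zero linear term. If neither does, then (1) gives $r\ge4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
We have $\omega^{k-1}(\phi)=\ell^{-1}\ne\ell$, so no class in $H^1_{21}$ ramifies at $\ell$. By (H3) and Lemmas~\ref{cohom} and \ref{regular}, $H^1$ has basis $c_0,b_0$ and $H^2=H^2_{12}$ is a line. Hence $J=(\kappa_{12})$ and $P_0=\ZZ_p\lb y\rb$, where $y$ is the product of the two variables.

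Put $z=\xi_{12}(\tau)$ and $A=P_0/(\kappa_{12}/z)$. The matrices $(z^{i-j}\rho_{ij})$ define a representation over $A$. The image $T'$ of $\tau$ is residually unipotent and conjugate to $T'^\ell$. Since $p\nmid\ell-1$, we get $\det T'=1$. Then
\[
\tr T'-2=\tr T'^\ell-2=(\tr T'-2)\,q(\tr T')
\]
for a polynomial $q\in\ZZ[X]$ with $q(2)=\ell^2$. Since $p\nmid\ell^2-1$, we get $\tr T'=2$.

So $\tr\xi(\tau)$ and $\det\xi(\tau)$ vanish in $A$, and Proposition~\ref{ci}(1) gives $B\simeq A$. Up to a unit, the reduction of $\kappa_{12}/z$ is
\[
\sum_{n\ge1}\kappa_{2n+1}\begin{pmatrix}0&c_0\\ b_0&0\end{pmatrix}y^n,
\]
and its order is $r$. The $\kappa_n$ with $n$ even vanish, as they lie in $H^2_{11}\oplus H^2_{22}=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
Use the presentation in Proposition~\ref{ci}(2) modulo $p$, and let $\fn$ be the maximal ideal of $\bar S_0$. Here $n_-=\dim H^1(G,\omega^{k-1})$ equals $\gamma$ or $\gamma+1$.

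If $s$ has weight $-1$ and no linear term, then $zs\in\fn^2$. This applies to each $s_a$. If $n_-=\gamma$, then every class in $H^1_{21}$ is unramified at $\ell$, so it also applies to $v=N_{21}$. In that case $\det N=-x^2-zv\in\fn^2$.

In both cases all the relations lie in $\fn$, and at least $\gamma-1$ of them lie in $\fn^2$. In a regular local ring, the colength of a system of parameters is at least the product of their orders \cite[\S14]{Mat}. Hence $r\ge2^{\gamma-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}]
Let $M$ have $\nu$ prime factors. The proof of Lemma~\ref{cohom} applies with $\bigoplus_{\ell\mid M}H^2(G_\ell,\omega_{ij})$ as the target of $\partial_{ij}$. The dimension in part (1) becomes the number of $\ell\mid M$ with $\ell\equiv1\pmod p$. The proofs of Lemmas~\ref{kur} and \ref{finite} are unchanged.

The proof of Proposition~\ref{rank} applies at each $\ell\mid M$. Indeed, a newform of level dividing $M$ which has the prescribed signs at the primes of its level gives exactly one eigensystem with all the prescribed signs. It remains to prove that $B$ is free.

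Carry out the construction of \S\ref{relsec} at each $\ell\mid M$, with one change. Write $\phi_\ell=\prod_{\ell'\mid M}\tau_{\ell'}^{m(\ell,\ell')}$ in the maximal $p$-quotient of $\operatorname{Gal}(\QQ(\zeta_M)/\QQ)$, and normalize $F_\ell$ by
\[
\det F_\ell=\ell^{k-1}\prod_{\ell'\mid M}(\det T_{\ell'})^{m(\ell,\ell')}.
\]
Then $F_\ell\equiv\rho(\phi_\ell)\pmod{J_Q}$. The ring $S=Q/((\tr N_\ell)_\ell)$ has $\nu$ variables of weight $0$. Modulo $\sum_\ell\fa_\ell$ we have $\det F_\ell=\ell^{k-1}$, so every $e_\ell$ vanishes as in Lemma~\ref{pf}. The count in Lemma~\ref{rel} leaves $n_+-\nu$ further relations of weight $1$ and $n_--\nu-1$ of weight $-1$.

Tensor their Koszul complex with the $\nu$ Pfaffian complexes. The result has length $\nu+n_++n_--1$, and its generators again have weights between $1-n_-$ and $n_+$. Those of weight $1-n_-$ lie in degree at most $2\nu+(n_--\nu-1)<\nu+n_-$. By Lemma~\ref{depth}, the depth inequalities in the proof of Proposition~\ref{flat} still hold. So $B$ is free, and we conclude as for Theorem~\ref{thma}.
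\end{proof}

\end{document}
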